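\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\artanh}{artanh}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bQ{\mathbf{Q}}
\def\bmu{\boldsymbol{\mu}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Risk{\mathrm{Risk}}

\title{Sparse Detection Thresholds under Ising Models\\ by Flipping One Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee, Mukherjee and Yuan showed that a sparse external field with $s$ entries of size at least $B$ becomes detectable in the Curie-Weiss model when $s\tanh(B)$ passes $n^{1/2}$, except at the critical temperature, where the threshold falls to $n^{1/4}$. We give a short and elementary proof. Flipping one spin shows that the sparse field tilts the law of the total magnetization like a uniform field of size $s\tanh(B)/n$, and both sides of each threshold then follow by comparing neighboring point probabilities. No limit theorem, auxiliary Gaussian variable or exchangeable pair is needed. We also recover their results for general Ising models, with the high temperature lower bound under weaker assumptions.
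\end{abstract}

\section{Introduction}

Dependence among observations can change how weak a sparse signal may be and still be detected. For binary data, this was made precise by \citet{MMY}, who found that dependence of exactly critical strength makes detection easier. The purpose of this paper is to derive their thresholds by a much simpler route.

The observation is a vector $\bX\in\{\pm1\}^n$ drawn from the Ising model
\begin{equation}\label{eq:ising}
\P_{\bmu}(\bX=\bx)=\frac{1}{Z(\bQ,\bmu)}\exp\Big(\frac12\bx^\top\bQ\bx+\bmu^\top\bx\Big),
\end{equation}
where the known matrix $\bQ$ is symmetric with zero diagonal. For $1\le s\le n$ and $B>0$, both allowed to vary with $n$, let $\Xi(s,B)$ be the set of vectors with exactly $s$ nonzero coordinates, each at least $B$. The problem is to test
\begin{equation}\label{eq:test}
H_0:\bmu=\mathbf 0\qquad\text{vs}\qquad H_1:\bmu\in\Xi(s,B).
\end{equation}
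A test $T:\{\pm1\}^n\to\{0,1\}$ has risk
$$
\Risk(T)=\P_0(T=1)+\sup_{\bmu\in\Xi(s,B)}\P_{\bmu}(T=0),
$$
and a sequence of tests is \emph{asymptotically powerful} if its risk tends to $0$. Whenever we assert that no test is asymptotically powerful, we prove that $\liminf_n\inf_T\Risk(T)>0$. We write $a_n\gg b_n$ for $a_n/b_n\to\infty$, and set
$$
M=\sum_{i=1}^nX_i,\qquad \bar X=\frac Mn,\qquad A=\frac{s\tanh(B)}{n}.
$$

\citet{MMY} treat each temperature regime by a different method. At criticality they introduce a Gaussian auxiliary variable, estimate its density under the alternatives, and invoke the non-normal limit theorem of \citet{EN}. At low temperature they combine exchangeable pairs with a conditional central limit theorem. At high temperature they use a Gaussian comparison of partition functions and Holley's inequality, with separate arguments for small and large $B$. Subsequent work has gone in other directions. \citet{MR} settle \eqref{eq:test} for ferromagnets with bounded susceptibility, a class that excludes the critical and low temperature Curie-Weiss models. \citet{DMMY} and \citet{BMR} study signals with structured supports, by means of correlation and moderate deviation estimates.

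From \citet{MMY} we take the prior used in the lower bounds, under which the likelihood ratio is an increasing function of $M$. What we add is a two-sided bound on \emph{how fast} it increases (Lemma~\ref{lem:flip}). This has three consequences:
\begin{itemize}
\item for every $\bQ$, a lower bound on the risk follows from one exponential moment of $M$ under the null, so no alternative has to be analyzed;
\item in the Curie-Weiss model, that moment and the power of the magnetization test are both read off from the ratio of two binomial coefficients, and the critical case is proved together with the high temperature case;
\item the lower bounds for the cycle and for weakly dependent models become instances of a single statement.
\end{itemize}

Section~\ref{sec:cw} states the Curie-Weiss thresholds, which are the main result, and Section~\ref{sec:general} the results for general $\bQ$. The numbering of the six theorems matches \citet{MMY}. Section~\ref{sec:disc} contains some remarks and Section~\ref{sec:proofs} the proofs, which rely on no result from the papers above.

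\section{Sparse Testing under Curie-Weiss Model}\label{sec:cw}

In this section $Q_{ij}=\theta/n$ for $i\ne j$, with $\theta\ge0$ fixed. The model has a phase transition at $\theta=1$.

\subsection{High temperature states}

Below the transition, the threshold and the test are those of independent spins.

\begin{theorem}\label{thm:high}
Let $0\le\theta<1$. If $s\tanh(B)\gg n^{1/2}$, then rejecting when $\sqrt n\bar X\ge L_n$ is asymptotically powerful for every $L_n\to\infty$ with $L_n=o(n^{-1/2}s\tanh(B))$. If $s\tanh(B)=O(n^{1/2})$, no test is asymptotically powerful.
\end{theorem}

\subsection{Low temperature states}

For $\theta>1$ the average $\bar X$ stays away from $0$ even under the null, so each spin is first centered by its null conditional mean. For any $\bQ$, put
\begin{equation}\label{eq:centered}
m_i(\bx)=\sum_{j}Q_{ij}x_j,\qquad \tilde X=\frac1n\sum_{i=1}^n\big[X_i-\tanh(m_i(\bX))\big].
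\end{equation}

\begin{theorem}\label{thm:low}
Let $\theta>1$. If $s\tanh(B)\gg n^{1/2}$, then rejecting when $\sqrt n\tilde X\ge L_n$ is asymptotically powerful for every $L_n\to\infty$ with $L_n=o(n^{-1/2}s\tanh(B))$. If $s\tanh(B)=O(n^{1/2})$, no test is asymptotically powerful.
\end{theorem}

\subsection{Critical state}

At the transition the threshold is lower. Our statement also specifies a range of valid cutoffs.

\begin{theorem}\label{thm:crit}
Let $\theta=1$. If $s\tanh(B)\gg n^{1/4}$, then rejecting when $n^{1/4}\bar X\ge L_n$ is asymptotically powerful for every $L_n\to\infty$ with $L_n^3=o(n^{-1/4}s\tanh(B))$. If $s\tanh(B)=O(n^{1/4})$, no test is asymptotically powerful.
\end{theorem}

The proof explains the exponents as follows. Each step of $M$ changes the log likelihood ratio by an amount of order $A$. If $M$ fluctuates on the scale $\sigma$ under the null, the signal is therefore visible when $A\sigma\gg1$. Here $\sigma=n^{1/2}$ for $\theta\ne1$, while $\sigma=n^{3/4}$ for $\theta=1$.

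\section{Sparse Testing under General Ising Models}\label{sec:general}

\subsection{Conditional mean centered tests}

Write $\|\bQ\|=\max_i\sum_j|Q_{ij}|$. The test of Theorem~\ref{thm:low} works as soon as this norm is bounded.

\begin{theorem}\label{thm:upper}
Suppose $\|\bQ\|=O(1)$ and $s\tanh(B)\gg n^{1/2}$. Then rejecting when $\sqrt n\tilde X\ge L_n$ is asymptotically powerful for every $L_n\to\infty$ with $L_n=o(n^{-1/2}s\tanh(B))$.
\end{theorem}

\subsection{Optimality}

The rate $n^{1/2}$ cannot be improved on the cycle, whatever the temperature.

\begin{theorem}\label{thm:cycle}
Fix $\theta\in\mathbb R$. Let $Q_{ij}=\theta/2$ if $i-j\equiv\pm1\pmod n$, and $Q_{ij}=0$ otherwise. If $s\tanh(B)=O(n^{1/2})$, no test is asymptotically powerful.
\end{theorem}

The same is true under weak dependence. Let $\bx^j$ be $\bx$ with its $j$th coordinate flipped, and define the influence of site $j$ on site $i$ by
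$$
c_{ij}=\frac12\max_{\bx}\big|\tanh(m_i(\bx))-\tanh(m_i(\bx^j))\big|\le|Q_{ij}|.
$$

\begin{theorem}\label{thm:lower}
Suppose $\max_i\sum_jc_{ij}\le\rho$ for a constant $\rho<1$, as is the case if $\|\bQ\|\le\rho$. If $s\tanh(B)=O(n^{1/2})$, no test is asymptotically powerful.
\end{theorem}

The corresponding theorem of \citet{MMY} assumes, besides $\|\bQ\|\le\rho$, that $\bQ$ has nonnegative entries, nearly constant row sums, and squared Frobenius norm $O(\sqrt n)$. \citet{MR} dispense with the last two conditions for ferromagnets. Theorem~\ref{thm:lower} allows interactions of both signs.

\section{Discussions}\label{sec:disc}

The lower bound of Lemma~\ref{lem:risk} below applies to any interaction matrix. For instance, when all $Q_{ij}\ge0$, \citet{Newman} proved that $\E_0e^{hM}\le\exp(h^2\E_0M^2/2)$ for all real $h$. Taking $a=0$ in the lemma then gives
$$
\Risk(T)\ge\tfrac14\exp\big(-8A^2\,\E_0M^2\big)\qquad\text{whenever }A\le1/8,
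$$
for every ferromagnet at every temperature. The case $\E_0M^2=O(n)$ contains the general lower bound of \citet{MR}. This remark is not used in the proofs. Our upper bound at criticality is less portable, since it uses the fact that the Curie-Weiss interaction depends on $\bX$ only through $M$.

\section{Proof of Main Results}\label{sec:proofs}

We begin with two lemmas valid for every $\bQ$, then prove the general theorems, and finish with the Curie-Weiss model. Theorems~\ref{thm:high} and~\ref{thm:crit} need only Sections~\ref{sec:reduction} and~\ref{sec:main}.

\subsection{Reduction to magnetization}\label{sec:reduction}

The magnetization takes values in $\Lambda=\{-n,-n+2,\dots,n\}$, and $\P_0(M\ge0)\ge1/2$ by symmetry. For $j\in\Lambda$, let $G_{\bmu}(j)$ be the average of $e^{\bmu^\top\bx}$ over the slice $S_j=\{\bx:\sum_ix_i=j\}$.

\begin{lemma}\label{lem:flip}
Let $\bmu\in\Xi(s,B)$ and $j,j+2\in\Lambda$.
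\begin{enumerate}
\item[(a)] $G_{\bmu}(j+2)\ge e^{A}G_{\bmu}(j)$.
\item[(b)] If $\bmu\in\{0,B\}^n$, $A\le1/8$ and $j\ge0$, then $G_{\bmu}(j+2)\le e^{8A}G_{\bmu}(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $\bx$ uniformly from $S_{j+2}$ and flip one of its $k=(n+j+2)/2$ plus spins, chosen uniformly. The result is uniform on $S_j$. A flip at site $i$ multiplies $e^{\bmu^\top\bx}$ by $1-w_i$, where $w_i=1-e^{-2\mu_i}$. Hence
\begin{equation}\label{eq:flip}
\frac{G_{\bmu}(j)}{G_{\bmu}(j+2)}=1-\frac1k\sum_{i=1}^nw_iq_i,
\end{equation}
where $q_i$ is the probability that $x_i=1$ under the law on $S_{j+2}$ proportional to $e^{\bmu^\top\bx}$. Note that $\tanh(B)\le1-e^{-2B}\le2\tanh(B)$.

(a) We have $\sum_iq_i=k$, and exchanging coordinates $i$ and $l$ shows that $q_i\ge q_l$ when $\mu_i\ge\mu_l$. So $\sum_{i,l}(w_i-w_l)(q_i-q_l)\ge0$, that is, $k^{-1}\sum_iw_iq_i\ge n^{-1}\sum_iw_i$. The latter is at least $A$, so \eqref{eq:flip} is at most $1-A\le e^{-A}$.

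(b) Now $q_i\le1$, $k\ge n/2$ and $\sum_iw_i\le2nA$. So \eqref{eq:flip} is at least $1-4A\ge e^{-8A}$.
\end{proof}

Part (a) can also be deduced from Newton's inequalities for elementary symmetric means. Part (b) turns into a risk bound under the prior of \citet{MMY}.

\begin{lemma}\label{lem:risk}
If $A\le1/8$ and $0\le a\le n$, then every test satisfies
$$
\Risk(T)\ge\frac{\P_0(M\ge a)}{\E_0\,e^{4A(M-a)_+}}.
$$
\end{lemma}

\begin{proof}
The vectors $\bmu\in\Xi(s,B)\cap\{0,B\}^n$ are permutations of one another, so they share one function $G=G_{\bmu}$. Give them prior weights proportional to $Z(\bQ,\bmu)$. The likelihood ratio $L$ of the resulting mixture to $\P_0$ is proportional to $\sum_{\bmu}e^{\bmu^\top\bX}$. This sum is constant on each slice, so it equals its average over the slice, and $L=G(M)/\E_0G(M)$. Moreover
$$
\Risk(T)\ge\E_0[T+(1-T)L]\ge\E_0\min(1,L).
$$
Let $j_0$ be the least point of $\Lambda$ that is at least $a$. By Lemma~\ref{lem:flip}, $G(M)\le G(j_0)e^{4A(M-a)_+}$ always, and $G(M)\ge G(j_0)$ when $M\ge a$. Thus $\min(1,L)\ge1/\E_0e^{4A(M-a)_+}$ on the event $\{M\ge a\}$.
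\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

We follow the decomposition of \citet{MMY}, replacing their concentration inequality by a second moment bound in the spirit of \citet[Lemma 1.2]{Chatterjee}. Let $R$ be a constant with $\|\bQ\|\le R$, and put $\Delta_i=X_i-\tanh(m_i(\bX)+\mu_i)$. Under $\P_{\bmu}$, $\Delta_i$ has mean zero given $(X_l)_{l\ne i}$, and $\E_{\bmu}\Delta_i^2\le1$. For $j\ne i$, replacing $X_i$ by $0$ in $\Delta_j$ changes it by at most $|Q_{ij}|$ and makes it a function of $(X_l)_{l\ne i}$, hence orthogonal to $\Delta_i$. Therefore $|\E_{\bmu}\Delta_i\Delta_j|\le|Q_{ij}|$, and
\begin{equation}\label{eq:var}
\E_{\bmu}\Big(\sum_i\Delta_i\Big)^2\le(1+R)n.
\end{equation}
Under the null $n\tilde X=\sum_i\Delta_i$, so the Type I error is at most $(1+R)/L_n^2\to0$. For $|t|\le R$,
$$
\tanh(t+B)-\tanh(t)=\frac{(1-\tanh^2t)\tanh(B)}{1+\tanh(t)\tanh(B)}\ge(1-\tanh R)\tanh(B).
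$$
So for $\bmu\in\Xi(s,B)$ we have $n\tilde X\ge\sum_i\Delta_i+(1-\tanh R)\,s\tanh(B)$. The last term is of larger order than $L_n\sqrt n$, so \eqref{eq:var} and Chebyshev's inequality show that the Type II error tends to $0$ uniformly in $\bmu$. \qed

\subsection{Proof of Theorems \ref{thm:cycle} and \ref{thm:lower}}

On the cycle with $n\ge3$ we have $\tanh(m_i(\bx))=\frac12\tanh(\theta)(x_{i-1}+x_{i+1})$, so $\sum_jc_{ij}=|\tanh\theta|<1$. It is thus enough to prove Theorem~\ref{thm:lower}. We bound the moment in Lemma~\ref{lem:risk} by the standard coupling proof of the comparison principle of \citet{Dobrushin}.

Fix $h\ge0$ and run Gibbs samplers for $\P_{h\mathbf1}$ and $\P_0$ together: at each step, both resample the same uniformly chosen site using the same uniform random number. Let $(\bX,\bY)$ follow a stationary law of this finite chain. Each sampler is irreducible, so $\bX\sim\P_{h\mathbf1}$ and $\bY\sim\P_0$. With $\delta_i=\E|X_i-Y_i|$, stationarity gives
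$$
\delta_i=\E\big|\tanh(m_i(\bX)+h)-\tanh(m_i(\bY))\big|\le h+\sum_jc_{ij}\delta_j,
$$
whence $\max_i\delta_i\le h/(1-\rho)$. Since $\E Y_i=0$,
$$
\frac{d}{dh}\log\E_0e^{hM}=\E_{h\mathbf1}M\le\frac{nh}{1-\rho}.
$$
Integrating, $\E_0e^{4AM_+}\le1+\E_0e^{4AM}\le1+\exp(8nA^2/(1-\rho))$. This is bounded when $s\tanh(B)=O(n^{1/2})$, and Lemma~\ref{lem:risk} with $a=0$ finishes the proof. \qed

\subsection{Proof of Theorems \ref{thm:high} and \ref{thm:crit}}\label{sec:main}

We set up notation for all $\theta\ge0$, since it will serve for Theorem~\ref{thm:low} as well. Let $\varphi(z)=\artanh(z)-\theta z$, and let $m_*$ be its largest zero in $[0,1)$. Put
$$
p=\begin{cases}1,&\theta\ne1,\\3,&\theta=1,\end{cases}\qquad\sigma=n^{p/(p+1)},\qquad\text{so that}\qquad(\sigma/n)^p=1/\sigma.
$$
All three theorems assert that the threshold lies at $A\sigma\asymp1$. There is a constant $c=c(\theta)>0$ such that
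\begin{equation}\label{eq:grow}
\varphi(m_*+y)\ge cy^p\qquad(0\le y<1-m_*).
\end{equation}
For $\theta\le1$, this is clear from the series $\varphi(z)=(1-\theta)z+z^3/3+z^5/5+\cdots$, which also shows that $m_*=0$, that $\varphi$ is increasing on $(-1,1)$, and that $\varphi(y)\le2y^p$ for $0\le y\le1/2$. For $\theta>1$, $\varphi$ is strictly convex on $[0,1)$ and vanishes at $0$ and at $m_*>0$, so \eqref{eq:grow} holds with $c=\varphi'(m_*)>0$.

Let $\nu_{\bmu}(j)=\P_{\bmu}(M=j)$. The interaction term equals $\theta(M^2-n)/(2n)$, so
$$
\nu_0(j)\propto\binom{n}{(n+j)/2}e^{\theta j^2/(2n)},\qquad\nu_{\bmu}(j)\propto\nu_0(j)G_{\bmu}(j).
$$
For $j,j+2\in\Lambda$ set $z_j=(j+1)/(n+1)$, which lies between $j/n$ and $(j+2)/n$. Then
\begin{equation}\label{eq:ratio}
\log\frac{\nu_0(j+2)}{\nu_0(j)}=\log\frac{n-j}{n+j+2}+\frac{2\theta(j+1)}{n}=-2\varphi(z_j)+\frac{2\theta z_j}{n}.
\end{equation}
This is the familiar detailed balance ratio of the magnetization chain \citep[see, e.g.,][]{LLP}. We turn it into tail bounds through a trivial observation: for any probability $\nu$ on $\Lambda$, any set $E\subset\Lambda$ and any shift $r$,
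\begin{equation}\label{eq:shift}
\text{if }\nu(j)\le\varepsilon\,\nu(j+r)\text{ for all }j\in E,\text{ then }\nu(E)\le\varepsilon.
\end{equation}

Sharper forms of the next lemma are known \citep[e.g.,][at criticality]{CD}, but this one is all we need.

\begin{lemma}\label{lem:null}
For fixed $\theta\ge0$ and $\lambda>0$, we have $\E_0\exp\big(\lambda(M-nm_*)_+/\sigma\big)=O(1)$.
\end{lemma}

\begin{proof}
Let $b=nm_*+D\sigma$, where the constant $D>0$ satisfies $cD^p=2\lambda+\theta$. For $j\ge b$, \eqref{eq:grow} gives $\varphi(z_j)\ge cD^p/\sigma$, so \eqref{eq:ratio} is at most $-4\lambda/\sigma$. By \eqref{eq:shift} with $r=-2d$,
$$
\P_0(M\ge b+2d)\le e^{-4\lambda d/\sigma},\qquad d=0,1,2,\dots
$$
Hence $\P_0(M-b\ge t\sigma)\le e^{4\lambda-2\lambda t}$ for all $t\ge0$. Integrating this tail bounds the expectation by $e^{\lambda D}(1+e^{4\lambda})$.
\end{proof}

Now let $\theta\le1$, so that $m_*=0$.

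\paragraph{Lower bound.} If $A\sigma=O(1)$, then $A\to0$, and $\E_0e^{4AM_+}=O(1)$ by Lemma~\ref{lem:null}. Lemma~\ref{lem:risk} with $a=0$ shows that the risk is bounded away from $0$.

\paragraph{Upper bound.} Suppose $A\sigma\to\infty$. In both theorems the test rejects when $M\ge L_n\sigma$, where $L_n\to\infty$ and $L_n=o((A\sigma)^{1/p})$. Its Type I error tends to $0$ by Lemma~\ref{lem:null} and Markov's inequality.

For the Type II error, let $y=(A/16)^{1/p}<1/2$, so that $\varphi\le A/8$ on $(-1,y]$. Take $n$ large enough that $nA\ge8$. By \eqref{eq:ratio} and Lemma~\ref{lem:flip}(a), for every $\bmu\in\Xi(s,B)$ and every $j\in\Lambda$ with $j+2\le ny$,
$$
\log\frac{\nu_{\bmu}(j+2)}{\nu_{\bmu}(j)}\ge A-\frac A4-\frac2n\ge\frac A2.
$$
Applying \eqref{eq:shift} with $r=2d$ and $d=\lfloor ny/4\rfloor$ gives
$$
\sup_{\bmu\in\Xi(s,B)}\P_{\bmu}(M\le ny/2)\le e^{-Ad/2}.
$$
Since $ny=\sigma(A\sigma/16)^{1/p}$, we have $Ad\to\infty$, and $L_n\sigma\le ny/2$ for large $n$. So the Type II error tends to $0$ uniformly. \qed

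\subsection{Proof of Theorem \ref{thm:low}}

The upper bound is Theorem~\ref{thm:upper}, since $\|\bQ\|\le\theta$. For the lower bound we apply Lemma~\ref{lem:risk} with $a$ just below $nm_*$.

On $[0,m_*]$ the function $-\varphi$ is concave, zero at the endpoints and positive between them. So $-\varphi(z)\ge c'\min(z,m_*-z)$ there, for some $c'=c'(\theta)>0$. Let $d=\lceil D\sqrt n\rceil$ with $c'D^2=2$, and let $a=nm_*-2d$, which is positive for large $n$. If $j\in\Lambda\cap[0,a]$ and $0\le i<d$, then $z_{j+2i}$ lies between $2i/n$ and $m_*-2(d-1-i)/n$. Summing \eqref{eq:ratio} over these $d$ steps,
$$
\log\frac{\nu_0(j+2d)}{\nu_0(j)}\ge\frac{4c'}{n}\sum_{i=0}^{d-1}\min(i,d-1-i)\ge\frac{c'd(d-2)}{n}\ge\log4
$$
for large $n$. By \eqref{eq:shift}, $\P_0(0\le M\le a)\le1/4$, and therefore $\P_0(M\ge a)\ge1/4$. If $A\sqrt n=O(1)$, then Lemma~\ref{lem:null} gives
$$
\E_0e^{4A(M-a)_+}\le e^{8Ad}\,\E_0e^{4A(M-nm_*)_+}=O(1).
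$$
By Lemma~\ref{lem:risk}, the risk is bounded away from $0$. \qed

\end{document}
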